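\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Stab}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\renewcommand{\phi}{\varphi}

\title{Noise stability from weight at level one:\\
a short proof that Majority Is Stablest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the noise stability of bounded functions with low
influences on finite product spaces. The Majority Is Stablest theorem of
Mossel, O'Donnell and Oleszkiewicz says that such a function cannot be
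noticeably more stable than a Gaussian halfspace with the same mean.

We give a short, self-contained proof. We reveal each coordinate with
probability $t$ and differentiate one expectation in $t$. Apart from
calculus, the proof needs only the central limit theorem for independent
sums and Bonami's fourth moment lemma, and both are proved here in the form
used. There is no appeal to Borell's theorem, the nonlinear invariance
principle, a two-function inequality or stochastic calculus, and the
function is never smoothed by noise.

We obtain the full theorem, for all means, all finite product spaces and
low-degree influences, with a polynomial error in place of the original
logarithmic one. The same computation proves the It Ain't Over Till It's
Over theorem.
\end{abstract}

\section{Introduction}

\subsection{Noise stability of boolean functions}

Think of $f : \bits^n \to [-1,1]$ as a rule for deciding an election. Its
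\emph{noise stability} $\Stab_\rho(f) = \sum_A \rho^{|A|} \hat f(A)^2$
measures how well the outcome survives random errors in the ballots. The
\emph{influence} $\Inf_i(f) = \sum_{A \ni i} \hat f(A)^2$ measures the power
of voter $i$. Among rules of mean zero, dictatorships are the most stable.
Khot, Kindler, Mossel and O'Donnell~\cite{KKMO}, in their work on the
hardness of MAX-CUT, conjectured that Majority takes over once powerful
voters are excluded. Mossel, O'Donnell and Oleszkiewicz~\cite{MOO} proved
this.

\paragraph{Majority Is Stablest:}
\emph{For $0 \le \rho < 1$ and $\eps > 0$ there is a $\tau > 0$ such that
every $f : \bits^n \to [-1,1]$ with mean zero and all influences at most
$\tau$ has $\Stab_\rho(f) \le \frac2\pi \arcsin \rho + \eps$.}

\medskip
Our subject is the general, quantitative form of this
result~\cite[Theorem~4.4]{MOO}, which we regard as the main theorem of that
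paper. It was deduced there from an invariance principle for multilinear
polynomials. We neither use nor reprove that principle.

To first order as $\rho \to 0$, the theorem is only a statement about the
linear part of $f$, and it follows from the central limit theorem. We show
that the whole theorem is the integral of this easy case. Reveal the
coordinates gradually and in random order. The conditional mean of $f$
gains variance at a rate given by the linear part of the restricted
function. The easy case bounds this rate, and the stability of a halfspace
solves the differential equation in which the bound is attained.

\subsection{Outline of the paper}

Section~\ref{sec:results} contains the definitions and statements. In
Section~\ref{sec:comparison} we compare an arbitrary bounded function with a
halfspace, up to a cubic error term. In Section~\ref{sec:proofs} we bound
this term for functions with low influences. The proof of Majority Is
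Stablest ends in Section~\ref{sec:mis}; Section~\ref{sec:aint} treats It
Ain't Over Till It's Over. Bonami's lemma is proved in the appendix.

\subsection{Related work}

The proof in~\cite{MOO} smooths $f$, transfers it to Gaussian space,
truncates it there, and applies a theorem that Borell~\cite{Borell} obtained
by symmetrization.

The simplest earlier proof known to us is by De, Mossel and
Neeman~\cite{DMN}. They strengthen the claim to an inequality for two
functions, built from the two-variable function $J_\rho$ of~\cite{MN}, and
prove it by induction on $n$. This takes a matrix inequality for the second
derivatives of $J_\rho$ and estimates for all its third partial derivatives.
Their error term is not small for $f$ itself, so they must also smooth $f$
and later undo the smoothing; the final error is logarithmic. From their
proof we borrow two devices: moving the range of $f$ away from $0$ and $1$,
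and expanding a Gaussian quadrant probability along a martingale with a
cubic remainder. Our martingale is one-dimensional and is stopped before
high degrees matter. Thus the matrix inequality and the mixed derivatives
give way to three explicit ordinary derivatives, and the smoothing stage
disappears. The one step we add is Lemma~\ref{lem:level}.

The closest work in conception is Eldan's proof of Borell's
theorem~\cite{Eldan}, and its adaptation to the cube by Eldan, Mikulincer
and Raghavendra~\cite{EMR}. The plan of writing stability as the second
moment of a martingale, and bounding its speed by a sharp level-one
inequality, is theirs. The paper~\cite{EMR} also obtained a polynomial
error, stated for boolean-valued functions on the uniform cube and ordinary
influences. It uses a diffusion, a hypercontractive estimate for that
diffusion, smoothing, stopping times, and a coupling of time-changed
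Brownian motions. Our contribution is to carry out the plan with plain
random restrictions, replacing the coupling by the
identity~\eqref{eq:heat}.

Eldan, Wigderson and Wu~\cite{EWW} reveal coordinates in random order, and
bound the jumps by hypercontractivity, to prove a sharp It Ain't Over Till
It's Over theorem on the cube. Eldan, Kindler, Lifshitz and
Minzer~\cite{EKLM} use level-one weights of random restrictions as a
substitute for stochastic calculus in isoperimetric inequalities, up to
constant factors. Lemma~\ref{lem:level} is a version of the level-one bound
in~\cite{KKMO}. Its proof uses Lindeberg's replacement
argument~\cite{Lindeberg}, and an extra term of the kind found in the
reverse isoperimetric inequality of Bakry and Ledoux~\cite{BL}.

\section{Our results} \label{sec:results}

\subsection{Influences, stability and restrictions in product spaces}

Throughout, $\Omega = \Omega_1 \times \cdots \times \Omega_n$ is a product
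of finite probability spaces, and $0 < \alpha \le 1/2$ is a lower bound for
the probability of every atom of every $\Omega_i$. We put
$K = \log(1/\alpha)$; logarithms are natural.

Every $f : \Omega \to \R$ has an orthogonal decomposition
$f = \sum_{A \subseteq [n]} f^A$, in which $f^A$ depends only on the
coordinates in $A$ and has mean zero in each of them. For real $d \ge 0$ let
$f^{\le d} = \sum_{|A| \le d} f^A$ and $f^{>d} = f - f^{\le d}$. We say that
$f$ has degree at most $d$ if $f = f^{\le d}$. Noise stability and
low-degree influences are given by
\[
\Stab_\rho(f) = \sum_A \rho^{|A|} \|f^A\|_2^2, \qquad
\Inf_i^{\le d}(f) = \sum_{A \ni i,\ |A| \le d} \|f^A\|_2^2 .
\]

For $S \subseteq [n]$ write
\[
f_S = \E[f \mid (\omega_j)_{j \in S}] = \sum_{A \subseteq S} f^A, \qquad
D_i f = f_{S \cup \{i\}} - f_S .
\]
The \emph{jump} $D_i f$ depends on $S$, and vanishes if $i \in S$. Let
$\E_t$ denote expectation over $\omega \in \Omega$ and an independent set
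$S$ that contains each $i$ independently with probability $t$. Since
$A \subseteq S$ with probability $t^{|A|}$,
\begin{equation} \label{eq:stab}
\Stab_t(f) = \E_t[f_S^2].
\end{equation}
For $t = \rho$, the random variable $f_S$ is called $V_\rho f$
in~\cite{MOO}.

Let $G$ be a standard Gaussian, with density $\phi$ and distribution
function $\Phi$. The stability of a halfspace of measure $m$ is
\[
\Gamma_r(m) = \P[X \le \Phi^{-1}(m),\ Y \le \Phi^{-1}(m)],
\]
where $X,Y$ are jointly standard Gaussian with correlation $r$. In
particular $\Gamma_0(m) = m^2$.

\subsection{The comparison theorem}

Fix $0 \le \rho < 1$. We measure the jumps up to time $\rho$ by
\[
\Delta_q(f) = \int_0^\rho \E_t\Bigl[\sum_i |D_i f|^q\Bigr] \frac{dt}{1-t},
\qquad q = 2,3.
\]
The following inequality involves neither influences nor $\alpha$.

\begin{theorem} \label{thm:comparison}
If $f : \Omega \to [0,1]$ has mean $\mu$, then for every
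$0 < \lam \le 1/8$,
\[
\Stab_\rho(f) \le \Gamma_\rho(\mu) + 4\lam + \lam^{-3} \Delta_3(f).
\]
\end{theorem}

\subsection{Majority Is Stablest}

\begin{theorem} \label{thm:mis}
Let $f : \Omega \to [0,1]$ have mean $\mu$, let $0 < \tau < 1$, and suppose
that
\begin{equation} \label{eq:hyp}
\Inf_i^{\le d}(f) \le \tau \quad \text{for all $i$, where }
d = \frac{\log(1/\tau)}{8K}.
\end{equation}
Then for every $0 \le \rho < 1$,
\[
\Stab_\rho(f) \le \Gamma_\rho(\mu) + 8\,\tau^{(1-\rho)/(32K)}.
\]
\end{theorem}

Theorem~4.4 of~\cite{MOO} assumes the same bound on influences up to the
larger degree $\log(1/\tau)/K$. Its error, for small $\tau$, is
$O(\frac{K}{1-\rho}) \frac{\log\log(1/\tau)}{\log(1/\tau)}$. As
$e^{-s} \le 1/s$, our error is at most
$\frac{256K}{(1-\rho)\log(1/\tau)}$. So Theorem~\ref{thm:mis} implies that
theorem, including its dependence on $\alpha$ and $\rho$. For the statement
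in the introduction, apply it to $(1+f)/2$ and recall Sheppard's formula
$\Gamma_\rho(1/2) = \frac14 + \frac{1}{2\pi} \arcsin \rho$.

\subsection{It Ain't Over Till It's Over}

The other conjecture settled in~\cite{MOO}, due to Friedgut and Kalai, says
that a random sample of the votes rarely makes the outcome nearly certain.
We recover it with the exponent $\rho/(1-\rho)$ given
in~\cite[Section~2.4]{MOO}.

\begin{theorem} \label{thm:aint}
For $0 < \rho,\mu < 1$ there are $C,\eps_0 > 0$, depending only on $\rho$
and $\mu$, with the following property. Let $0 < \eps < \eps_0$, and let
$f : \Omega \to [0,1]$ have mean $\mu$ and satisfy~\eqref{eq:hyp} for some
$0 < \tau \le \eps^{160K/(1-\rho)^2}$. Then
\[
\P[V_\rho f > 1-\delta] \le \eps \qquad \text{whenever} \qquad
\delta \le \eps^{\rho/(1-\rho) + C/\sqrt{\log(1/\eps)}}.
\]
\end{theorem}

The lower tail is handled by passing to $1-f$.

\section{The comparison theorem} \label{sec:comparison}

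\subsection{Setup and notation}

For any real function $F$ of the set $S$ we have the Margulis--Russo
formula~\cite{Margulis,Russo}
\begin{equation} \label{eq:russo}
(1-t) \frac{d}{dt} \E_t[F(S)]
 = \E_t\Bigl[\sum_i \bigl(F(S \cup \{i\}) - F(S)\bigr)\Bigr].
\end{equation}
Indeed, the mean of $F(S)$ is affine in the probability of including $i$,
and the $i$th term on the right is its change when that probability is
raised from $t$ to $1$. For $F(S) = \|f_S\|_2^2$, orthogonality gives
$F(S \cup \{i\}) - F(S) = \|D_i f\|_2^2$. Hence, by~\eqref{eq:stab},
\begin{equation} \label{eq:delta2}
\Delta_2(f) = \Stab_\rho(f) - \Stab_0(f)
 = \sum_{A \ne \emptyset} \rho^{|A|} \|f^A\|_2^2 .
\end{equation}

Put $I(m) = \phi(\Phi^{-1}(m))$. We will use the numerical bounds
$\phi \le 1/2$, $|\phi'(x)| = |x|\phi(x) \le 1/4$ and $\E|G|^3 \le 2$. From
now on $0 < \lam \le 1/8$, so $z = \Phi^{-1}(1-\lam) \ge 1$. Therefore
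\begin{equation} \label{eq:I}
I(m) \ge \phi(z) = \E[G\,1_{\{G > z\}}] \ge \lam
\qquad \text{for } m \in [\lam, 1-\lam].
\end{equation}

\subsection{Properties of $\Gamma_r(m)$}

\begin{lemma} \label{lem:gamma}
Let $0 \le r < 1$ and $0 < m < 1$, and let primes denote derivatives in $m$.
Then
\begin{equation} \label{eq:heat}
(1-r)\,\partial_r \Gamma_r = \tfrac12 I^2\, \Gamma_r''.
\end{equation}
Moreover $0 \le \Gamma_r' \le 2$, $\ 0 \le \Gamma_r'' \le 1/I$ and
$|\Gamma_r'''| \le 1/I^2$.
\end{lemma}

\begin{proof}
Put $x = \Phi^{-1}(m)$ and $a = \sqrt{(1-r)/(1+r)} \le 1$. The derivative of
$\P[X \le x, Y \le x]$ in $x$ is
$2\phi(x)\P[Y \le x \mid X = x] = 2\phi(x)\Phi(ax)$. Since
$dm = \phi(x)\,dx$,
\[
\Gamma_r' = 2\Phi(ax), \qquad
\Gamma_r'' = \frac{2a\,\phi(ax)}{\phi(x)}, \qquad
\Gamma_r''' = \frac{2(1-a^2)\,ax\,\phi(ax)}{\phi(x)^2},
\]
and the bounds follow. Now differentiate
$\Gamma_r(m) = \int_{-\infty}^x 2\Phi(ay)\phi(y)\,dy$ in $r$, using
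$da/dr = -a/(1-r^2)$ and $1+a^2 = 2/(1+r)$:
\[
(1-r)\,\partial_r \Gamma_r
 = -a \int_{-\infty}^x (1+a^2)\,y\,\phi(ay)\phi(y)\,dy
 = a\,\phi(ax)\phi(x) = \tfrac12 I^2\,\Gamma_r''. \qedhere
\]
\end{proof}

\subsection{Weight at level one}

\begin{lemma} \label{lem:level}
Let $g$ be a function on a finite product space with values in
$[\lam, 1-\lam]$ and mean $m$. Put $\ell_i = \E[g \mid \omega_i] - m$,
$v = \sum_i \E[\ell_i^2]$ and $\beta = \sum_i \E|\ell_i|^3$. Then
\[
v \le I(m)^2 + \frac{\beta}{4\lam^2}.
\]
\end{lemma}

\begin{proof}
For $\sigma > 0$ let $h_\sigma(y) = \E[\max(y + \sigma G, 0)]$. For
$0 < u < 1$,
\begin{equation} \label{eq:dual}
uy + \sigma I(u)
 = \E\bigl[(y + \sigma G)\,1_{\{G > -\Phi^{-1}(u)\}}\bigr] \le h_\sigma(y),
\end{equation}
with equality if $y = \sigma\Phi^{-1}(u)$.

Let $L = \sum_i \ell_i$, so that $\E[gL] = v$. Take
$\sigma = \sqrt{v + \lam^2}$ and $y = \sigma\Phi^{-1}(m)$. By~\eqref{eq:I}
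and~\eqref{eq:dual},
\[
my + \sigma^2 \le \E[g \cdot (y+L) + \lam I(g)] \le \E[h_\lam(y+L)].
\]
The $\ell_i$ are independent and centered. Replace them one at a time by
independent centered Gaussians with the same variances. We have
$h_\lam' = \Phi(\cdot/\lam)$, so $|h_\lam'''| \le 1/(4\lam^2)$. By Taylor's
theorem, the $i$th replacement changes the last expectation by at most
\[
\frac{\E|\ell_i|^3 + \|\ell_i\|_2^3\,\E|G|^3}{24\lam^2}
 \le \frac{\E|\ell_i|^3}{8\lam^2}.
\]
After all the replacements, that expectation is
$\E[h_\lam(y + \sqrt v\,G)] = h_\sigma(y) = my + \sigma I(m)$. Thus
$\sigma^2 \le \sigma I(m) + \beta/(8\lam^2)$. To finish, use
$\sigma I(m) \le (\sigma^2 + I(m)^2)/2$ and $v \le \sigma^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}} \label{sec:interp}

Suppose first that $f$ takes values in $[\lam, 1-\lam]$. For
$0 \le t \le \rho$ define
\[
H(t) = \E_t\bigl[\Gamma_{r}(f_S)\bigr], \qquad
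r = r(t) = \frac{\rho - t}{1-t}.
\]
Then $H(0) = \Gamma_\rho(\mu)$ and
$H(\rho) = \E_\rho[f_S^2] = \Stab_\rho(f)$. Since $(1-t)\,r'(t) = -(1-r)$,
formulas~\eqref{eq:russo} and~\eqref{eq:heat} give
\begin{equation} \label{eq:H}
(1-t) H'(t) = \E_t\Bigl[\sum_i
   \bigl(\Gamma_r(f_S + D_i f) - \Gamma_r(f_S)\bigr)
   - \tfrac12 I(f_S)^2\, \Gamma_r''(f_S)\Bigr].
\end{equation}
Condition on $S$ and on the coordinates in $S$, and let $g$ be $f$ viewed as
a function of the other coordinates. In the notation of
Lemma~\ref{lem:level} we have $f_S = m$, and $D_i f = \ell_i$ for
$i \notin S$. Expand $\Gamma_r$ around $m$. The linear terms have mean zero.
By Lemma~\ref{lem:gamma} and~\eqref{eq:I}, on $[\lam,1-\lam]$ we have
$0 \le \Gamma_r'' \le 1/\lam$ and $|\Gamma_r'''| \le 1/\lam^3$. So the
conditional mean of the bracket in~\eqref{eq:H} is at most
\[
\tfrac12 \Gamma_r''(m) \bigl(v - I(m)^2\bigr) + \frac{\beta}{6\lam^3}
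 \le \frac{\beta}{8\lam^3} + \frac{\beta}{6\lam^3}
 \le \frac{\beta}{\lam^3},
\]
where the first inequality is Lemma~\ref{lem:level}. Hence
$(1-t)H'(t) \le \lam^{-3}\,\E_t[\sum_i |D_i f|^3]$, and integrating gives
\[
\Stab_\rho(f) \le \Gamma_\rho(\mu) + \lam^{-3}\Delta_3(f).
\]

For general $f$, apply this to $\lam + (1-2\lam)f$, which is within $\lam$
of $f$ everywhere. The substitution does not increase $\Delta_3$, and it
changes each of $\E_\rho[f_S^2]$ and $\Gamma_\rho(\mu)$ by at most $2\lam$.
\qed

\section{Proofs of the two theorems} \label{sec:proofs}

\subsection{Low influences give small jumps}

We need the following standard form of Bonami's lemma~\cite{Bonami}; see
Appendix~\ref{app:bonami} for a proof.

\begin{lemma} \label{lem:bonami}
If $p : \Omega \to \R$ has degree at most $d$, then
$\|p\|_4 \le \alpha^{-d}\|p\|_2$.
\end{lemma}

\begin{lemma} \label{lem:jumps}
If $f : \Omega \to [0,1]$ satisfies~\eqref{eq:hyp}, then
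$\Delta_3(f) \le 3\,\tau^{(1-\rho)/(8K)}$.
\end{lemma}

\begin{proof}
We have $|D_i f| \le 1$, and one of $|D_i f^{\le d}|$ and $|D_i f^{>d}|$ is
at least $|D_i f|/2$. Therefore
\[
|D_i f|^3 \le 8\,|D_i f^{\le d}|^3 + 4\,|D_i f^{>d}|^2 .
\]
For fixed $S$, the function $p = D_i f^{\le d}$ is a sum of distinct
components $f^A$ with $i \in A$ and $|A| \le d$. So $\|p\|_2^2 \le \tau$,
and by Cauchy--Schwarz and Lemma~\ref{lem:bonami},
\[
\E|p|^3 \le \|p\|_2\,\|p\|_4^2 \le \tau^{1/2}\alpha^{-2d}\,\|p\|_2^2
 = \tau^{1/4}\,\|p\|_2^2 .
\]
Using~\eqref{eq:delta2} and $\Var[f] \le 1/4$, we get
\[
\Delta_3(f) \le 8\tau^{1/4}\Delta_2(f^{\le d}) + 4\Delta_2(f^{>d})
 \le 2\tau^{1/4} + \rho^d .
\]
Finally $\rho^d \le e^{-(1-\rho)d} = \tau^{(1-\rho)/(8K)}$, and $\tau^{1/4}$
obeys the same bound because $8K \ge 8\log 2 > 4$.
\end{proof}

\subsection{Majority Is Stablest} \label{sec:mis}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
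Let $\lam = \tau^{(1-\rho)/(32K)}$. If $\lam > 1/8$ there is nothing to
prove, since $\Stab_\rho(f) \le 1$. Otherwise Lemma~\ref{lem:jumps} gives
$\Delta_3(f) \le 3\lam^4$, and Theorem~\ref{thm:comparison} gives
$\Stab_\rho(f) \le \Gamma_\rho(\mu) + 7\lam$.
\end{proof}

\subsection{It Ain't Over Till It's Over} \label{sec:aint}

The square in $\Stab_\rho(f) = \E[(V_\rho f)^2]$ can be replaced by any
smooth convex function. For $0 \le r < 1$ and $0 < m < 1$ let
\[
Z_r(m) = \Phi\Bigl(\frac{\Phi^{-1}(m) + \sqrt r\,G}{\sqrt{1-r}}\Bigr).
\]
This is the counterpart of $V_r f$ for a halfspace of measure $m$.

\begin{proposition} \label{prop:convex}
Let $\theta \in C^3[0,1]$ be convex, with
$|\theta'|, |\theta''|, |\theta'''| \le B$. Under the hypotheses of
Theorem~\ref{thm:mis}, with $0 < \mu < 1$,
\[
\E[\theta(V_\rho f)] \le \E[\theta(Z_\rho(\mu))]
   + 8B\,\tau^{(1-\rho)/(32K)} .
\]
\end{proposition}

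\begin{proof}
We check that $\Psi_r(m) = \E[\theta(Z_r(m))]$ can take the place of
$\Gamma_r(m)$. Note that $\Psi_0 = \theta$. Let $0 < r < 1$,
$x = \Phi^{-1}(m)$, $\kappa = \sqrt{1-r}$ and $q = \theta' \circ \Phi$.
Differentiating under the expectation gives
\[
\Psi_r'(m) = \frac{1}{\sqrt r\,\phi(x)} \int q(y)\,\phi(y)\,
     \phi\Bigl(\frac{x - \kappa y}{\sqrt r}\Bigr) dy
 = \E[q(\kappa x + \sqrt r\,G)] =: u(r,x).
\]
The second equality holds because $\phi(y)\phi((x-\kappa y)/\sqrt r)$ is
symmetric in $x$ and $y$. Hence $\Psi_r'' = u_x/\phi(x)$ and
$\Psi_r''' = (u_{xx} + x u_x)/\phi(x)^2$. Since $|q|, |q''| \le B$,
$0 \le q' \le B$ and $(1+|x|)\phi(x) \le 1$, we obtain
\[
|\Psi_r'| \le B, \qquad 0 \le \Psi_r'' \le B/I, \qquad
|\Psi_r'''| \le B/I^3 .
\]
Gaussian integration by parts gives
$2(1-r)u_r = u_{xx} - x u_x = (\phi u_x)_x/\phi$. As
$\Psi_r(m) = \theta(0) + \int_{-\infty}^x u(r,y)\phi(y)\,dy$, it follows
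that
\[
(1-r)\,\partial_r\Psi_r = \tfrac12 \phi(x)\,u_x = \tfrac12 I^2\,\Psi_r'' .
\]
Up to the factor $B$, these are the only properties of $\Gamma_r$ used in
Section~\ref{sec:interp}. That argument, with $H(t) = \E_t[\Psi_r(f_S)]$,
yields
\[
\E[\theta(V_\rho f)] \le \Psi_\rho(\mu) + 2B\lam + B\lam^{-3}\Delta_3(f)
\qquad (0 < \lam \le 1/8).
\]
Take $\lam = \tau^{(1-\rho)/(32K)}$ and apply Lemma~\ref{lem:jumps}. If this
$\lam$ exceeds $1/8$ the claim is trivial, since $\theta$ varies by at most
$B$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aint}]
We may give $\delta$ its largest allowed value. For any given $C$ we then
have $\eps^{1/(1-\rho)} \le \delta < 1/2$ once $\eps_0$ is small. The convex
function $\theta(s) = \delta^{-4}\max(s - 1 + 2\delta, 0)^4$ vanishes on
$[0, 1-2\delta]$, is at least $1$ on $[1-\delta, 1]$, and is at most $16$ on
$[0,1]$. Proposition~\ref{prop:convex}, with $B = 48\delta^{-3}$, gives
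\[
\P[V_\rho f > 1-\delta] \le 16\,\P[Z_\rho(\mu) > 1 - 2\delta]
   + 384\,\delta^{-3}\eps^{5/(1-\rho)} .
\]
The second term is at most $384\eps^2 \le \eps/2$. For the first, put
$\Lambda = \log(1/\eps)$, so that
$\log(1/\delta) = \frac{\rho}{1-\rho}\Lambda + C\sqrt\Lambda
\le \Lambda/(1-\rho)$. Since
$z = \Phi^{-1}(1-2\delta) = \sqrt{2\log(1/\delta)} + O(1)$, the Gaussian
tail bound gives
\[
\P[Z_\rho(\mu) > 1-2\delta]
 = \P\Bigl[G > \frac{\sqrt{1-\rho}\,z - \Phi^{-1}(\mu)}{\sqrt\rho}\Bigr]
 \le \exp\Bigl(-\Lambda - \tfrac{1-\rho}{\rho}\,C\sqrt\Lambda
      + O(\sqrt\Lambda)\Bigr).
\]
The implied constant depends only on $\rho$ and $\mu$. Choosing $C$ large
and then $\eps_0$ small makes the right side at most $\eps/32$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:bonami}} \label{app:bonami}

This is the usual induction on $n$ (see~\cite[Chapter~9]{OD}). If $n = 0$ or
$d < 1$ then $p$ is constant. Otherwise let $\E'$ denote the average over
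$\omega_n$, and put $u = \E' p$, $w = p - u$ and $s = \E'[w^2]$. Then $u$
has degree at most $d$, and for each fixed $\omega_n$ the function
$w(\cdot,\omega_n)$ has degree at most $d-1$. We have $\E' w = 0$,
$\ 4uw^3 \le 2u^2w^2 + 2w^4$ and $w^2 \le s/\alpha$. Since $\alpha \le 1/2$,
\[
\E'[p^4] \le u^4 + 8u^2 s + 3s^2/\alpha \le (u^2 + \alpha^{-2}s)^2 .
\]
The triangle inequality in $L^2$ and the induction hypothesis now give
\[
\|p\|_4^2 \le \|u\|_4^2 + \alpha^{-2}\,\E'\|w(\cdot,\omega_n)\|_4^2
 \le \alpha^{-2d}\bigl(\|u\|_2^2 + \|w\|_2^2\bigr)
 = \alpha^{-2d}\|p\|_2^2,
\]
as claimed. \qed

\end{document}
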